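# A short proof that cutoff stable matchings exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aziz, Baychkov and Biró proved that a cutoff stable matching exists under arbitrary heredity constraints, and that one can be computed in polynomial time for the summer internship problem. Their proof passes through a characterization by minimal cutoff scores. We give a one-paragraph existence proof that uses no scores: among the fair feasible matchings, take one with the fewest pairs in which the applicant would like to move to the project. The same count gives an algorithm with their running time. We also show that their cutoff-decreasing algorithm is this algorithm with idle steps inserted, which recovers their theorem in full.

## 1 Introduction

Many matching markets restrict how applicants may be distributed over institutions. Hospitals can share a regional quota, and internship projects can draw on the budgets of common supervisors. In such markets, respecting priorities may be incompatible with granting every feasible request to move (Kamada and Kojima, 2017).

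Aziz, Baychkov and Biró (2024), henceforth ABB, proposed cutoff stability as a compromise. It respects priorities and allows a feasible request to be refused only if the same project has an infeasible request from someone it ranks higher. Their main theorem states that a cutoff stable matching exists under any heredity constraints (the model HER), and that their cutoff-decreasing algorithm finds one. The algorithm runs in polynomial time for the summer internship problem (SIP).

### 1.1 Contributions

We reprove this theorem together with its running time (Theorems 3 and 4 of ABB).

The original proof introduces scores, cutoffs, induced matchings and minimal cutoffs. It translates fairness and cutoff stability into that language (their Propositions 1 and 3), and then obtains existence from the termination of an algorithm. That proof is not long, but none of this apparatus is needed. Our Theorem 1 verifies the definition directly for one extremal matching, with no preliminary lemma. Theorem 2 reads off an algorithm from the same argument.

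Cutoffs appear only in Theorem 3, whose statement concerns the particular algorithm of ABB. We do not revisit their hardness results.

### 1.2 Related Work

Our method comes from the unconstrained theory. Sotomayor (1996) proved that stable marriages exist by choosing an extremal member of a class of partially stable matchings. Offering a vacancy to the best applicant who wants it is the basic step in the vacancy chains of Blum, Roth and Rothblum (1997). Wu and Roth (2018) studied this step on envy-free matchings. Neither the extremal choice nor the step is new. Our observation is that, under constraints, they yield cutoff stability directly.

Kamada and Kojima (2017) obtained the less demanding property of weak stability by repeatedly satisfying blocking pairs. Their procedure tests feasibility before the applicant gives up her old seat, whereas ABB and we test it afterwards. The algorithm of ABB adapts the score-decreasing algorithm of Fleiner and Jankó (2014).

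Two later papers are close in spirit. Cho et al. (2024) explain cutoff stability as disregarding moves that would create justified envy, and cite ABB for existence. Aziz, Csáji, Sun and Yokoo (2026) study daycare matching with siblings, where the cutoff approach can fail to be fair. They instead perform improvements that preserve fairness, and introduce a non-wastefulness concept suited to that procedure. Our algorithm follows the same principle.

## 2 Preliminaries

### 2.1 Model

There are finite sets $A$ of applicants and $P$ of projects. Each applicant $a$ has a strict order $\succ_a$ on her acceptable projects, all of which she prefers to being unmatched. Each project $p$ has a strict order $\succ_p$ on its acceptable applicants and a capacity $c_p$.

A **matching** $M$ is a set of mutually acceptable pairs in which each applicant occurs at most once. We write $M(a)$ for the project of $a$, or $\emptyset$ if she has none, and $M(p)$ for the set of **members** of $p$. We write $M[a,p]$ for the matching obtained by moving $a$ to $p$ and leaving everyone else in place.

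Some matchings are designated **feasible**. We treat capacities as part of feasibility, so a feasible matching has $|M(p)|\le c_p$ for all $p$.

- In **HER**, the empty matching is feasible, and $M'$ is feasible whenever $M$ is feasible and $|M'(p)|\le |M(p)|$ for all $p$.
- In **SIP**, a special case of HER, each supervisor $s\in S$ has a budget $q_s\ge 0$ and a set $P_s$ of projects. A matching within the capacities is feasible if there are payments $x_{s,p}\ge0$, for $p\in P_s$, such that each project $p$ receives exactly $|M(p)|$ and each supervisor $s$ pays at most $q_s$.

### 2.2 Fairness and cutoff stability

A mutually acceptable pair $(a,p)$ is a **claim** in $M$ if $p\succ_a M(a)$. We then call $a$ a **claimant** of $p$. A matching is **fair** if every project prefers each of its members to each of its claimants.

**Definition 1 (Cutoff stability).** A fair feasible matching $M$ is *cutoff stable* if for every claim $(a,p)$ there is a claimant $b$ of $p$ such that $b\succeq_p a$ and $M[b,p]$ is infeasible.

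ABB list three alternatives for each claim. The first two are the cases $b=a$ and $b\succ_p a$. The third is that $p$ is full, in which case $M[a,p]$ is infeasible under our convention. Their printed definition also opens with the requirement that $M$ be "non-wasteful". Taken in the ordinary sense, this would demand plain stability, which their Example 2 shows can be unattainable. Like Cho et al. (2024), we read it as "feasible".

**Example 1** (Kamada and Kojima, 2017, as adapted by ABB). Suppose that at most one applicant can be matched, and that the preferences are

$$\succ_{a_1}: p_2,p_1\qquad \succ_{a_2}: p_1,p_2\qquad \succ_{p_1}: a_1,a_2\qquad \succ_{p_2}: a_2,a_1.$$

The fair feasible matchings are the empty one, with four claims, and $\{(a_1,p_1)\}$ and $\{(a_2,p_2)\}$, with three claims each. The last two are cutoff stable. In $\{(a_1,p_1)\}$, for instance, $a_1$ could feasibly move to $p_2$. However, $p_2$ prefers its other claimant $a_2$, whose move is infeasible.

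## 3 Cutoff stability

**Theorem 1.** *Every instance of HER has a cutoff stable matching. In fact, any fair feasible matching with the fewest claims is cutoff stable.*

*Proof.* The empty matching is fair and feasible, so there is a fair feasible matching $M$ with the fewest claims. Let $(a,p)$ be a claim in $M$, and let $b$ be the claimant whom $p$ likes best, so that $b\succeq_p a$. Move $b$ to $p$. Nobody becomes worse off, so no new claim arises, while the claim $(b,p)$ disappears. The only new member of any project is $b$ at $p$, and $p$ prefers $b$ to all its remaining claimants. Thus $M[b,p]$ is fair and has fewer claims than $M$. By the choice of $M$ it is infeasible, as Definition 1 requires. ∎

### 3.1 Algorithm for computing a cutoff stable matching

If $p$ has a claimant in $M$, we call $M[b,p]$ the **promotion at $p$**, where $b$ is its best claimant. The proof above shows two facts about any fair feasible matching $M$.

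1. Every promotion is fair, and its claims form a proper subset of the claims of $M$.
2. If no promotion is feasible, then $M$ is cutoff stable.

> **Algorithm 1.** Fix an order of the projects and start from the empty matching. While some promotion is feasible, perform the one at the first such project. Return the final matching.

**Theorem 2.** *Algorithm 1 returns a cutoff stable matching for HER in time $O(|A||P|^2t)$, where $t\geq 1$ bounds the time of a feasibility test. For SIP it runs in strongly polynomial time.*

*Proof.* There are at most $|A||P|$ claims initially. By facts 1 and 2, the algorithm stops at a cutoff stable matching after at most $|A||P|$ promotions. Each round, including the last, makes at most $|P|$ tests. A lost claim never returns, so each project can track its best claimant in a single pass down its list. This takes $O(|A||P|)$ time in total.

For SIP we test feasibility as ABB do. After checking capacities, form a network with the following arcs:

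- from a source to each supervisor $s$, with capacity $q_s$;
- from $s$ to each $p\in P_s$, with unbounded capacity;
- from each project $p$ to a sink, with capacity $|M(p)|$.

Valid payments are exactly the values on the middle arcs of flows that saturate all arcs into the sink. A maximum flow on $n$ vertices can be found with $O(n^3)$ operations (Malhotra, Kumar and Maheshwari, 1978). Hence we may take $t=O((|S|+|P|)^3)$. ∎

### 3.2 The cutoff-decreasing algorithm

The theorem of ABB also asserts that their own algorithm succeeds, so we describe it now. Each project gives score $|A|-k+1$ to the $k$th applicant on its list. Integer cutoffs $d(p)\ge 0$ *induce* the matching in which each applicant takes her best mutually acceptable project whose cutoff she reaches, if there is one.

The algorithm starts with all cutoffs equal to $|A|+1$, which induce the empty matching. At each step it finds the first project whose cutoff is positive and can be lowered by one with the induced matching remaining feasible, and it lowers that cutoff. It stops when there is no such project.

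**Theorem 3.** *For the same project order, the cutoff-decreasing algorithm performs the same promotions as Algorithm 1, and its other steps leave the matching unchanged. It therefore returns a cutoff stable matching. Its running time is $O(|A||P|^2t)$.*

*Proof.* Let the current cutoffs $d$ induce the feasible matching $M$. Every claimant of $p$ scores below $d(p)$. Lowering $d(p)$ affects only the applicant with score $d(p)-1$, if there is one. If she claims $p$, she is its best claimant, and the result is the promotion at $p$. Otherwise $M$ is unchanged.

In particular, if the promotion at $p$ is feasible, then $d(p)$ can be lowered: it is positive because $p$ has a claimant, and both possible results are feasible. So every step that changes $M$ performs the first feasible promotion, and the algorithm cannot stop while a feasible promotion remains. It stops after at most $(|A|+1)|P|$ steps, each with at most $|P|$ tests. ∎

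## 4 Conclusion

The existence of cutoff stable matchings follows from one observation: moving a project's best claimant to that project preserves fairness and removes a claim.

The HER assumption served only to supply one fair feasible matching. For an arbitrary family of feasible matchings, including families defined by lower quotas or by applicants' identities, Algorithm 1 can start from any fair feasible matching. It then reaches a cutoff stable matching that every applicant weakly prefers, as in Proposition 5 of ABB. Thus, under any constraints, a cutoff stable matching exists if and only if a fair feasible matching exists.
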